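# A short proof of Tsukamoto's formula for the mean dimension of full shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be the mean dimension of the full shift over a finite-dimensional compact metric space $K$. We prove directly that $n\mu\le\dim K^n\le n\lfloor\mu\rfloor+1$ for every $n$. Hence $\mu$ is an integer and equals $\lfloor\frac12\dim K^2\rfloor$, which is Tsukamoto's theorem. The proof treats basic and exceptional alphabets at once. It uses neither the formula for $\dim K^n$ nor the product theorem for cohomological dimension. As a complement, we show that a single scale detects the exact dimension of all powers of $K$.

## 1. Introduction

Throughout, $K$ is a nonempty finite-dimensional compact metric space, $d=\dim K$, and $\mu=\operatorname{mdim}(K^{\mathbb Z},\sigma)$. The space $K$ has *basic type* if $\dim K^2=2d$, and *exceptional type* otherwise.

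**Theorem 1** (Tsukamoto [T, Theorem 1.1]). *If $K$ has basic type, then $\mu=d$. If $K$ has exceptional type, then $\mu=d-1$.*

### Previous work

Mean dimension is due to Gromov [G]. Lindenstrauss and Weiss [LW] proved that $\mu\le d$, with equality for cubes. Theorem 1 has been extended to other acting groups (see [JQ]), but the only proof of it that I know is the one in [T]. That proof has six steps.

1. Alexandroff's theorem $\dim=\dim_{\mathbb Z}$.
2. The choice of a field $F$ with $\dim_F\ge\dim_{\mathbb Z}-1$.
3. The product theorem $\dim_F(X\times Y)=\dim_FX+\dim_FY$. Its harder half is quoted from [D, Proposition 3.3] and rests on a Mayer–Vietoris argument with compact supports.
4. The power formula, that $\dim K^n$ is $nd$ or $n(d-1)+1$ [D, Theorem 3.16]. It is derived from steps 1–3 in two cases, according to whether some field has $\dim_FK=d$.
5. The bound $\mu\ge d-1$, obtained by comparing Künneth maps for nerves of product covers with those for $K^n$.
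6. Amplification: step 5 is applied to the alphabets $K^n$, using $\operatorname{mdim}(X,T^n)=n\operatorname{mdim}(X,T)$.

### What is new

We obtain the whole theorem from one inequality, which we prove directly.

**Theorem 2.** *For every $n\ge1$,*
$$n\mu\ \le\ \dim K^n\ \le\ n\lfloor\mu\rfloor+1 .$$

*Proof of Theorem 1 from Theorem 2.* Dividing by $n$ and letting $n\to\infty$ gives $\mu\le\lfloor\mu\rfloor$, so $\mu$ is an integer. The case $n=1$ then gives $\mu\in\{d-1,d\}$, and the case $n=2$ gives
$$\mu=\left\lfloor\tfrac12\dim K^2\right\rfloor .$$
Since $\dim K^2\le2d$, we have $\mu=d$ exactly when $\dim K^2=2d$. ∎

The idea is to bound $\dim K^n$ by the mean dimension itself, instead of computing it first. The dimension of $K^n$ is detected inside a single cell of a cubical grid, and a cell is a product of cells. The Künneth formula then produces $n$ cohomology classes in $K$ whose degrees add up to at least $\dim K^n-1$. Each degree is at most $\mu$ and is an integer, so it is at most $\lfloor\mu\rfloor$.

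This removes steps 3, 4 and 6, the product nerves, and the separate treatment of the two types. Cohomological dimension is never introduced. In place of step 1 we use Hopf's extension theorem, the textbook fact that underlies it.

The proof still uses cohomology, and it keeps two ideas from [T]. One is the passage to a field at the cost of one degree. The other, which goes back to Gromov [G, §2.6], is that powers of a class bound width from below. Both are proved here. Lemma 5 is a simple form of Alexandroff's principle that dimension is detected locally (compare [D, §1]).

Theorem 2 also follows, after the fact, from [T] and [D], so what is new is its proof. The next statement appears to be new. It sharpens the bound $\operatorname{Widim}_\delta(K^n)\ge n(d-1)$ of [T, Lemma 3.1] to an equality, and it recovers the power formula. It is not used for Theorems 1 and 2.

**Theorem 3.** *Give each $K^n$ the maximum metric. There is $\delta>0$ such that, for all $n\ge1$,*
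$$\operatorname{Widim}_\delta(K^n)=\dim K^n=\begin{cases}nd&\text{if $K$ has basic type,}\\ n(d-1)+1&\text{if $K$ has exceptional type.}\end{cases}$$

## 2. Definitions and textbook facts

For a compact metric space $X$, let $\operatorname{Widim}_\varepsilon(X)$ be the least $k$ such that $X$ has a finite open cover by sets of diameter less than $\varepsilon$, with no point in more than $k+1$ of them. Then $\dim X=\sup_\varepsilon\operatorname{Widim}_\varepsilon(X)$.

For a homeomorphism $T$ of $(X,\rho)$, put $\rho_n(x,y)=\max_{0\le i<n}\rho(T^ix,T^iy)$. The mean dimension
$$\operatorname{mdim}(X,T)=\sup_{\varepsilon>0}\ \lim_{n\to\infty}\frac{\operatorname{Widim}_\varepsilon(X,\rho_n)}n$$
does not depend on the compatible metric $\rho$.

By the Menger–Nöbeling theorem we may assume $K\subset[0,1]^N$. All Euclidean spaces carry the maximum norm. We use the inequality $\dim(X\times Y)\le\dim X+\dim Y$ freely. For both facts see [HW, Chapters III and V].

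A *pair* $P=(X,Y)$ consists of compact sets $Y\subset X$ in a Euclidean space. We call it a *pair in $K$* if $X\subset K$. Products are
$$(X,Y)\times(X',Y')=(X\times X',\ X\times Y'\cup Y\times X').$$
Write $P_\delta$ for the pair of closed $\delta$-neighbourhoods of $X$ and $Y$ in the Euclidean space. With the maximum norm, $(P^n)_\delta=(P_\delta)^n$.

We write $H^*$ for Čech cohomology [ES, Chapters IX and X]. It is homotopy invariant, and $H^k(X,Y;G)=0$ for $k>\dim X$. It is also *continuous*: it turns decreasing intersections of pairs into direct limits. We need four further standard facts.

**(A) Maps to spheres** [HW, Chapter VI]. If $X$ is compact and $\dim X=D\ge1$, then some map from a closed subset of $X$ to $S^{D-1}$ does not extend over $X$.

**(B) Hopf's extension theorem** [HW, Chapter VIII]. Let $(X,Y)$ be a pair and $D\ge1$. If $\dim X\le D$ and $H^D(X,Y;\mathbb Z)=0$, then every map $Y\to S^{D-1}$ extends over $X$. (For $D=1$ this holds because $H^0(X;\mathbb Z)\to H^0(Y;\mathbb Z)$ is onto.)

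**(C) Künneth formula.** For a field $F$, the cross product is a natural isomorphism $H^*(P;F)\otimes_FH^*(P';F)\cong H^*(P\times P';F)$.

**(D) Coefficients.** We have $H^k(P;\mathbb Q)=H^k(P;\mathbb Z)\otimes\mathbb Q$. For each prime $p$ there is a natural exact sequence
$$H^{k-1}(P;\mathbb Z)\to H^{k-1}(P;\mathbb F_p)\xrightarrow{\ \beta\ }H^k(P;\mathbb Z)\xrightarrow{\ p\ }H^k(P;\mathbb Z).$$

Facts (C) and (D) are direct limits of the usual statements for finite CW pairs [H, Chapter 3]. Indeed, $P=(X,Y)$ is the decreasing intersection of the finite CW pairs $P^{(j)}$ formed by the closed dyadic cubes of side $2^{-j}$ that meet $X$ and $Y$, respectively.

## 3. Proof of Theorem 2

### The left inequality

Use the metric $\rho(x,y)=\sup_i2^{-|i|}\|x_i-y_i\|$ on $K^{\mathbb Z}$. If $2^{-L}<\varepsilon$, then
$$\operatorname{Widim}_\varepsilon(K^n)\le\operatorname{Widim}_\varepsilon(K^{\mathbb Z},\rho_n)\le\operatorname{Widim}_\varepsilon(K^{n+2L}).$$
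For the first inequality, embed $K^n$ isometrically by fixing the coordinates outside $[0,n)$. For the second, pull back a cover under the projection to the coordinates in $[-L,n+L)$. Hence
$$\mu=\sup_{\varepsilon>0}\ \lim_{n\to\infty}\frac{\operatorname{Widim}_\varepsilon(K^n)}n.\tag{1}$$
Since $\operatorname{Widim}_\varepsilon(K^{nm})\le m\dim K^n$ for all $m$, this gives $n\mu\le\dim K^n$. In particular, $\mu$ is finite.

### Two lemmas

**Lemma 4.**

(a) *Let $P=(X,Y)$ be a pair. If a nonzero class in $H^k(P;G)$ extends to $P_\delta$, then $\operatorname{Widim}_\delta(X)\ge k$.*

(b) *Let $P$ be a pair in $K$ and $F$ a field with $H^q(P;F)\ne0$. Then there is $\delta>0$ with $\operatorname{Widim}_\delta(K^n)\ge nq$ for all $n$. In particular, $q\le\mu$.*

*Proof.* (a) Let $\{U_i\}$ be a cover by nonempty sets realizing $w=\operatorname{Widim}_\delta(X)$. Choose points $a_i\in U_i$ and a subordinate partition of unity $\{\varphi_i\}$, and put $f(x)=\sum_i\varphi_i(x)a_i$.

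The map $f$ moves points by less than $\delta$. So the straight-line homotopy joins the inclusion $P\to P_\delta$ to a map that factors through the pair $(f(X),f(Y))$. The inclusion is nonzero on $H^k$, so $k\le\dim f(X)$. But $f(X)$ lies in a polyhedron of dimension at most $w$. Thus $k\le w$.

(b) Write $P=(X,Y)$ and take $0\ne v\in H^q(P;F)$. By continuity, $v$ extends to $P_\delta$ for some $\delta>0$. The class $v^{\times n}\in H^{nq}(P^n;F)$ is nonzero by (C), and it extends to $(P_\delta)^n=(P^n)_\delta$. By (a),
$$\operatorname{Widim}_\delta(K^n)\ge\operatorname{Widim}_\delta(X^n)\ge nq .$$
Now (1) gives $\mu\ge q$. ∎

By a *cell* we mean a closed face, of any dimension, of an axis-parallel cubical grid. Its boundary $\partial c$ is the union of its proper faces.

**Lemma 5.** *If $X\subset\mathbb R^M$ is compact and $\dim X=D\ge1$, then $H^D(X\cap c,\,X\cap\partial c;\mathbb Z)\ne0$ for some cell $c$.*

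*Proof.* Suppose that all these groups vanish. Let $Y\subset X$ be closed and let $f\colon Y\to S^{D-1}$ be any map. By Tietze's theorem and radial projection, $f$ extends to a neighbourhood of $Y$ in $\mathbb R^M$. So, for a fine enough grid, $f$ extends over the part of $X$ covered by the cells that meet $Y$.

Add the finitely many remaining cells that meet $X$ one at a time, in order of increasing dimension. When we reach $c$, the part of $X\cap c$ on which the map is already defined is exactly $X\cap\partial c$. By (B), the map extends over $X\cap c$. In the end $f$ extends over $X$, contradicting (A). ∎

### The right inequality

Let $D=\dim K^n$. We may assume $D\ge1$. Apply Lemma 5 to $K^n\subset(\mathbb R^N)^n$. The resulting cell is a product $c=c_1\times\dots\times c_n$ of cells in $\mathbb R^N$. Thus $H^D(P;\mathbb Z)\ne0$, where
$$P=(K^n\cap c,\ K^n\cap\partial c)=P_1\times\dots\times P_n,\qquad P_i=(K\cap c_i,\ K\cap\partial c_i).$$

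A nonzero abelian group has an element of infinite order or of some prime order $p$. By (D), therefore, $H^D(P;\mathbb Q)\ne0$ or $H^{D-1}(P;\mathbb F_p)\ne0$. So by (C) there are a field $F$ and integers $q_1,\dots,q_n$ such that
$$q_1+\dots+q_n\ge D-1\qquad\text{and}\qquad H^{q_i}(P_i;F)\ne0\ \text{ for every }i.$$
Lemma 4(b) gives $q_i\le\mu$, hence $q_i\le\lfloor\mu\rfloor$. Therefore $D-1\le n\lfloor\mu\rfloor$.

This completes the proof of Theorem 2, and so of Theorem 1. ∎

## 4. Complement: proof of Theorem 3

By uniform continuity, it suffices to treat the metric that $K$ inherits from $[0,1]^N$.

*Basic type.* We may assume $d\ge1$. The last argument, with $n=2$, gives $q_1+q_2\ge2d-1$, so some $q_i\ge d$. Lemma 4(b) then gives $\delta>0$ such that
$$nd\le\operatorname{Widim}_\delta(K^n)\le\dim K^n\le nd\quad\text{for all }n.$$

*Exceptional type.* We first note a fact about a finite CW pair $Q$ and a class $u\in H^k(Q;\mathbb F_p)$:
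$$\beta u=0\iff u\text{ vanishes on the torsion subgroup of }H_k(Q;\mathbb Z).\tag{2}$$
If $\beta u=0$, then $u$ is the reduction of an integral class, and integral classes vanish on torsion. Conversely, suppose that $u$ vanishes on torsion. In the cellular chain group $C_k(Q)$, let $S$ consist of the chains having a nonzero multiple that is a boundary. These are cycles representing torsion classes, so a cocycle representing $u$ factors through $C_k(Q)/S$. This group is finitely generated and torsion-free, hence free. The cocycle therefore lifts to an integral cocycle, which proves (2).

Now put $q=\mu=d-1$. Lemma 5 gives a pair $P$ in $K$ with $H^d(P;\mathbb Z)\ne0$, and Lemma 4(b) gives $H^d(P;\mathbb Q)=0$. By (D), there are a prime $p$ and a class $v\in H^q(P;\mathbb F_p)$ with $\beta v\ne0$.

By continuity, $v$ comes from compatible classes $v_j\in H^q(P^{(j)};\mathbb F_p)$, defined for all large $j$. Each has $\beta v_j\ne0$. By (2), there is a torsion class $y_j\in H_q(P^{(j)};\mathbb Z)$ with $\langle v_j,y_j\rangle\ne0$. Then $y_j^{\times n}$ is also torsion, and
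$$\langle v_j^{\times n},y_j^{\times n}\rangle=\pm\langle v_j,y_j\rangle^n\ne0\quad\text{in }\mathbb F_p.$$
By (2) again, $\beta(v_j^{\times n})\ne0$ for all large $j$. By continuity,
$$0\ne\beta(v^{\times n})\in H^{nq+1}(P^n;\mathbb Z).$$

Choose $\delta>0$ such that $v$ extends to $P_\delta$. Then $\beta(v^{\times n})$ extends to $(P^n)_\delta$ for every $n$. Lemma 4(a) and Theorem 2 give
$$nq+1\le\operatorname{Widim}_\delta(K^n)\le\dim K^n\le nq+1 .\qquad∎$$
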